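\documentclass[10pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\epsilon{\varepsilon}
\renewcommand\phi{\varphi}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\WW{\mathbb{W}}
\newcommand\kk{\mathbf{k}}
\newcommand\mm{\mathfrak{m}}
\newcommand\fg{\mathfrak{g}}
\newcommand\OO{\mathcal{O}}
\newcommand\Ohat{\widehat{\mathcal{O}}}
\DeclareMathOperator\id{id}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Gr{Gr}
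\DeclareMathOperator\Def{Def}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\rank{rank}

\title{A short proof that cohomology jump ideals are sub-mixed Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth algebraic variety or a quasi-Kähler manifold, and let $\rho$ be the monodromy of an admissible variation of mixed Hodge structure on $X$. Lefèvre proved that the complete local ring of the representation variety at $\rho$ has a mixed Hodge structure for which the cohomology jump ideals are substructures. We give a short proof that needs Hodge structures on cohomology groups only. The structure on the ring comes from the monodromy algebra of a universal extension. The statement on jump ideals comes from the fact that an equivariant coherent sheaf on the Mumford--Tate group is locally free. This second argument also proves Lefèvre's abstract version of the theorem, for differential graded Lie pairs.
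\end{abstract}

\maketitle

\section{Introduction}
Throughout, $X$ is a connected complex manifold which is either a smooth algebraic variety or the complement of a normal crossing divisor in a compact Kähler manifold. We write $\pi=\pi_1(X,x)$. We fix a field $\kk\subset\RR$, a finite-dimensional $\kk$-vector space $V$, and an algebraic subgroup $G\subset GL(V)$ with Lie algebra $\fg$. Our subject is the way the twisted cohomology of $X$ changes when a representation $\rho:\pi\to G(\kk)$ is deformed.

\subsection{Jump loci}
Let $K$ be a bounded-above complex of finitely generated free modules over a Noetherian ring, and let $I_s$ denote the ideal of $s\times s$ minors of a matrix. The \emph{jump ideals} of $K$ are
\begin{equation}
\label{eq:jump}
J^i_k(K):=I_{\rank K^i-k+1}(d^{i-1}\oplus d^i)=\sum_{a+b=\rank K^i-k+1} I_a(d^{i-1})\,I_b(d^i),
\end{equation}
where $I_s=(1)$ for $s\leq0$. They are invariant under quasi-isomorphism and commute with base change \cite[\S~2]{BW}.

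Choose a finite CW model of $X$ and a local system $\WW$. Take for $K$ the cellular cochains with coefficients in the tensor product of $\WW$ and the universal local system over the affine scheme $\Hom(\pi,G)$. Then \eqref{eq:jump} defines the scheme structure of the \emph{jump locus}
\begin{equation}
\Sigma^i_k(\WW)=\{\rho \mid \dim H^i(X,V_\rho\otimes\WW)\geq k\}.
\end{equation}
Let $(\Ohat_\rho,\mm)$ be the complete local ring of $\Hom(\pi,G)$ at $\rho$, and let $J^i_k(\WW)\subset\Ohat_\rho$ be the ideal of this locus. We put $R_n:=\Ohat_\rho/\mm^{n+1}$ and write $\rho_n:\pi\to G(R_n)$ for the universal deformation of order $n$.

\subsection{Hodge theory}
A mixed Hodge structure (MHS) on $\Ohat_\rho$ means a compatible system of MHS on the algebras $R_n$. An ideal is a sub-MHS if its image in every $R_n$ is one. We give a new proof of the following result of Lefèvre \cite[Theorems~1.1 and~6.4]{LefJump}.

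\begin{theorem}[{\S~\ref{sec:main}}]
\label{thm:main}
Let $\rho:\pi\to G(\kk)$ be the monodromy of an admissible variation of MHS with fiber $V$ at $x$, such that $\fg\subset\End(V)$ is a sub-MHS. Then $\Ohat_\rho$ has a canonical MHS. For every admissible variation $\WW$ and all $i,k$, the ideal $J^i_k(\WW)$ is a sub-MHS.
\end{theorem}

The condition on $\fg$ is empty for $G=GL(V)$. It says that the adjoint local system is a subvariation of $\End(V_\rho)$, which is part of the setting of \cite[\S~6.3]{LefJump}. The monodromy at infinity need only be quasi-unipotent. The canonical structure is characterized by the property that each $V\otimes R_n$, with monodromy $\rho_n$, is the fiber of an admissible variation.

\subsection{Earlier work}
Eyssidieux--Simpson \cite{ES} constructed the MHS on $\Ohat_\rho$, and a variation on the universal deformation, for $X$ compact and $\rho$ pure. Lefèvre \cite{LefRep,LefDef} treated the ring for open $X$, and Lerer \cite{Lerer} proved a split version of Theorem~\ref{thm:main} for compact $X$.

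The proof in \cite{LefJump} starts from the Goldman--Millson and Budur--Wang description of the deformation problem by a differential graded (DG) Lie pair. It realizes this pair in mixed Hodge complexes, forms an $L_\infty$ cone, and applies minimal models and homotopy transfer compatibly with the filtrations.

More recently, Bakker--Brunebarbe--Tsimerman \cite[\S~4]{BBT} constructed the universal variation on algebraic $X$ by deformation theory and mixed Hodge modules. Tran \cite{Tran} gave another approach to the jump ideals, for $X$ projective and $G=GL_r$, with complex coefficients. It uses a lift of $R\Gamma(X,-)$ to the derived category of modules in MHS over an Artin ring.

\subsection{The method}
Our proof has two steps. Its only Hodge-theoretic input is the list of classical facts in \S~\ref{sec:variations}.

\begin{enumerate}
\item If $\rho_n$ underlies a variation, so does its universal extension by copies of $\rho$. The monodromy algebra $B$ of this extension has a MHS, and $\rho_{n+1}$ factors through $B$. This gives a presentation of $R_{n+1}$ whose generators and relations are MHS. No obstruction class has to be computed.
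\item The cohomology of $X$ with coefficients twisted by any $R_n$-module in MHS is then a MHS. We apply this to a module of functions on the Mumford--Tate group of $R_n$, and deduce that this group preserves the ideals of minors. No Hodge structure on a complex of $R_n$-modules is needed.
\end{enumerate}

The use of universal extensions and semisimplicity in the first step is taken from D'Addezio--Esnault \cite{DE}, and is close to Hain's work on relative completion \cite{Hain}. The idea of testing ideals of minors against the Tannakian group is Lefèvre's \cite[\S~7]{LefJump}. He applies it to an equivariant complex of finite free modules, whose construction takes up most of his proof. Our contributions are the presentation of $R_{n+1}$ through $B$, and Proposition~\ref{prop:minors}, which makes that complex unnecessary.

The proof of Theorem~\ref{thm:main} ends in \S~\ref{sec:main}. The last section is a complement. It derives from Proposition~\ref{prop:minors} the abstract form of the result \cite[Theorem~7.1]{LefJump}, and compares the two constructions of the MHS.

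\begin{theorem}[{\S~\ref{sec:abstract}}]
\label{thm:abstract}
Let $L$ be a DG Lie algebra and $M$ a DG module over it, both in mixed Hodge complexes, with $H^{<0}(L)=0$ and $M$ bounded above. Let $\epsilon:L\to\fg$ be a compatible augmentation to a Lie algebra in MHS, injective on $H^0(L)$. Then the algebra $R$ pro-representing the augmented deformation functor $\Def(L,\epsilon)$ has a MHS, invariant under augmented quasi-isomorphisms, and the jump ideals defined by $M$ are sub-MHS.
\end{theorem}

\section{Mixed Hodge structures}

\subsection{Algebras and the Tannakian group}
A \emph{Hodge class} in a MHS $H$ is the image of $1$ under a morphism $\kk(0)\to H$. A \emph{Hodge algebra} is a local Artin $\kk$-algebra $A$ with residue field $\kk$, equipped with a MHS for which the unit, the product and the map $A\to\kk$ are morphisms. A \emph{Hodge $A$-module} is an $A$-module $Q$ with a MHS for which $A\otimes Q\to Q$ is a morphism. The ideal and the subalgebra generated by a sub-MHS are sub-MHS. The \emph{coefficients} of an element of $H\otimes A$ are its images in $A$ under the linear forms on $H$.

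MHS over $\kk$ are the finite-dimensional representations of an affine group scheme $\mathscr{G}$. The image of $\mathscr{G}$ in $GL(H)$ is the \emph{Mumford--Tate group} of $H$. It is connected. Indeed, the torus defining Deligne's bigrading maps trivially to any finite quotient of $\mathscr{G}$, so all representations of such a quotient are of type $(0,0)$ and hence trivial.

\subsection{Variations}
\label{sec:variations}
Write $X=\overline{X}\setminus D$, with $\overline{X}$ smooth and proper or compact Kähler, and $D$ a normal crossing divisor. A \emph{variation} will always be an admissible variation of MHS over $\kk$ \cite{SZ,Kashiwara}. We ask for graded polarizations only after extending scalars to $\RR$, so that every MHS is a constant variation. We use the same letter $U$ for a variation and for its fiber at $x$. We write $\overline{\mathcal{U}}$ for Deligne's extension of its flat bundle, with residue eigenvalues in $[0,1)$.

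We use the following known results.

\begin{enumerate}
\item[(V1)] Variations form an abelian category with tensor products and duals, all computed on fibers. Admissibility can be checked along the smooth part of $D$ \cite{Kashiwara}.
\item[(V2)] The monodromy of a pure variation is semisimple (Deligne and Nori, \cite[\S~1.12]{DelFin}).
\item[(V3)] The groups $H^j(X,U)$ carry MHS, functorial in $U$ and compatible with long exact sequences and with tensoring by a constant MHS. The inclusion of $H^0(X,U)$ in any fiber is a morphism. If $U$ has weights $\geq w$, then $H^j(X,U)$ has weights $\geq w+j$.
\item[(V4)] The hypercohomology $\mathbb{H}^j(\overline{X},\Omega^\bullet(\log D)\otimes F^{p-\bullet}\overline{\mathcal{U}})$ maps isomorphically onto $F^pH^j(X,U_\CC)$.
\item[(V5)] Let $\Delta^*$ be a small punctured disc transverse to $D$ at a smooth point. Let $T$ be its monodromy, $N$ the logarithm of the unipotent part of $T$, and $W^N$ the weight filtration of $N$ relative to $W$. The restriction $H^1(X,U)\to H^1(\Delta^*,U)=U/(T-1)U$ sends $W_0$ into the image of $W^N_{-2}$.
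\end{enumerate}

Statements (V3)--(V5) describe Saito's MHS on cohomology and its two filtrations \cite[\S\S~2--4]{Saito}. See \cite{BE} for its construction by the logarithmic complex; in the Kähler case the required purity theorem is in \cite{KK}. The weight filtration is built from $W$ and the local monodromies, so it is defined over $\kk$.

Call a MHS with a linear action of $\pi$ \emph{admissible} if it is the fiber at $x$ of a variation, with its monodromy. Applying (V3) to $H^0(X,\Hom(U,U'))$ shows that a $\pi$-equivariant morphism of MHS $U\to U'$ between fibers is a morphism of variations. We may therefore identify variations with admissible $\pi$-modules.

\subsection{Orbits}
The next lemma is a form of the normality of the monodromy group; compare \cite{Andre} and \cite[\S~4]{DE}.

\begin{lemma}
\label{lem:orbit}
Let $U$ be admissible and let $S\subset U$ be a sub-MHS. Then $\kk[\pi]S$ is a subvariation. In particular, the quotient of $U$ by a $\pi$-stable sub-MHS is admissible.
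\end{lemma}

\begin{proof}
Replace $U$ by a subvariation of minimal rank containing $S$, and suppose that $\kk[\pi]S\neq U$. Then $U$ has a simple quotient $\pi$-module in which $S$ maps to zero. This quotient is a composition factor of $P:=\Gr^WU$, so it embeds in $P$ by (V2). Hence
\[
H:=\{f\in\Hom_\pi(U,P)\mid f(S)=0\}
\]
is nonzero. By (V3) it is a sub-MHS of $H^0(X,\Hom(U,P))$, and evaluation $U\to P\otimes H^*$ is a nonzero morphism of variations. Its kernel contains $S$, which contradicts minimality.
\end{proof}

Let $H$ be a MHS. Call $f:\pi\to H$ a \emph{Hodge function} if $f(\gamma)=\lambda(\gamma v)$ for some admissible $U$, Hodge class $v\in U$ and morphism of MHS $\lambda:U\to H$. Hodge functions are stable under direct sums, tensor products and composition with morphisms of MHS. So those with values in an algebra in MHS are stable under sums and products.

If $U$ is admissible with monodromy $\sigma$, then $\gamma\mapsto\sigma(\gamma)$ and $\gamma\mapsto\sigma(\gamma)^{-1}$ are Hodge functions to $\End(U)$. To see this, take $v=\id\in U\otimes U^*$ and let $\pi$ act on just one of the two factors.

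\begin{corollary}
\label{cor:coefficients}
Let $H$ and $A$ be MHS. The coefficients of the values of a Hodge function $f:\pi\to H\otimes A$ span a sub-MHS of $A$.
\end{corollary}

\begin{proof}
Their span is the image of the morphism $H^*\otimes\kk[\pi]v\to A$ induced by $\lambda$.
\end{proof}

\subsection{Extensions}
For algebraic $X$ the following lemma is in \cite[\S~4]{DE}; see also \cite{CH}. We include a direct proof in order to cover the Kähler case. This is the only use of (V4) and (V5).

\begin{lemma}
\label{lem:extension}
Let $U$ be admissible. Every Hodge class $e\in H^1(X,U)$ is the class of an extension of variations $0\to U\to E\to\kk(0)\to0$.
\end{lemma}

\begin{proof}
The cohomology of $U/W_0U$ has positive weights, so $W_0H^1(X,W_0U)=W_0H^1(X,U)$. By pushout we may assume that $U=W_0U$. Let $E$ be the extension of local systems with class $e$. Put $W_aE=W_aU$ for $a<0$, and $W_0E=E$.

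If $s_\alpha\in\overline{\mathcal{E}}$ are local lifts of $1$, the \v{C}ech cocycle $(s_\beta-s_\alpha,\nabla s_\alpha)$ represents $e$. By (V4) we can modify the lifts so that
\[
s_\beta-s_\alpha\in F^0\overline{\mathcal{U}},\qquad \nabla s_\alpha\in\Omega^1(\log D)\otimes F^{-1}\overline{\mathcal{U}}.
\]
Put $F^p\overline{\mathcal{E}}=F^p\overline{\mathcal{U}}$ for $p>0$, and $F^p\overline{\mathcal{E}}=F^p\overline{\mathcal{U}}+\OO s_\alpha$ for $p\leq0$. This filtration is well defined and satisfies Griffiths transversality. Each fiber is a bifiltered extension of two MHS, hence a MHS.

Next we polarize $\Gr^W_0E$. Let $P=\Gr^W_0U$. The image of $e$ in $H^1(X,P)$ vanishes, because that group has positive weights. So $1$ has a real flat lift to $\Gr_0^WE$. By the injectivity in (V4), it also has a flat lift in $F^0$. Since $H=H^0(X,P)$ is pure of weight $0$, we have $H_\CC=H_\RR+F^0H_\CC$, and we can arrange that the two lifts agree. Thus $\Gr^W_0E_\RR\simeq P_\RR\oplus\RR(0)$, which is polarizable.

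It remains to check admissibility at smooth points of $D$. The monodromy is quasi-unipotent. The condition on the extension of $F$ holds because $s_\alpha$ splits the canonical extension as a bifiltered bundle, also after a ramified cover that makes $T$ unipotent. By (V5), $1$ has a lift $v$ in a nearby fiber with $(T-1)v\in W^N_{-2}U$. As $N$ is a polynomial in $T$ divisible by $T-1$, we get $Nv\in W^N_{-2}U$. Adjoining $v$ to $W^N_aU$ for all $a\geq0$ therefore gives the relative weight filtration of $E$.
\end{proof}

\section{The universal deformation}
\label{sec:universal}
We keep the hypotheses of Theorem~\ref{thm:main}. A deformation $\sigma:\pi\to G(A)$ of $\rho$ over a Hodge algebra $A$ is called \emph{admissible} if $V\otimes A$, with the tensor product MHS and the action $\sigma$, is admissible. In that case $\sigma$ is a Hodge function to $\End(V)\otimes A$, as we see by composing the monodromy with the restriction $\End(V\otimes A)\to\Hom(V,V\otimes A)$.

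\begin{proposition}
\label{prop:universal}
For every $n$, the ring $R_n$ has a structure of Hodge algebra for which $\rho_n$ is admissible.
\end{proposition}

\begin{proof}
Suppose first that $G=GL(V)$. We use induction on $n$, the case $n=0$ being the hypothesis on $\rho$. Let $V_n=V\otimes R_n$ and
\[
H:=\Ext^1_\pi(V_n,V)=H^1(X,\Hom(V_n,V)).
\]
Apply Lemma~\ref{lem:extension} to the Hodge class $\id_H\in H^1(X,\Hom(V_n,V\otimes H^*))$. Tensor the result with $V_n$ and push out along evaluation. This gives an extension of variations
\begin{equation}
0\longrightarrow V\otimes H^*\longrightarrow E\longrightarrow V_n\longrightarrow0
\end{equation}
with class $\id_H$.

Let $B$ be the image of $\kk[\pi]$ in $\End(E)$. It is spanned by the orbit of $\id_E$ under left multiplication. By Lemma~\ref{lem:orbit}, it is a sub-MHS of $\End(E)$ and is admissible for this action. Since $V$ is a quotient variation of $E$, the representation $\rho$ factors through a morphism of MHS $\rho:B\to\End(V)$.

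Put $I=\mm^{n+1}/\mm^{n+2}$. The $\pi$-module $V_{n+1}$ is an extension of $V_n$ by $V\otimes I$. Its class is a linear map $H^*\to I$, and it is the pushout of $E$ along this map. So $V_{n+1}$ is a quotient of $E\oplus(V\otimes I)$, and $\rho_{n+1}$ factors through $B$. Consequently, over local Artin algebras $A$ with $\mm_A^{n+2}=0$, deformations of $\rho$ are the same as algebra homomorphisms $B\to\End(V)\otimes A$ lifting $\rho$.

We can now write down $R_{n+1}$. Let $Y=\Hom_\kk(B,\End V)$ and $S=\Sym(Y^*)/(Y^*)^{n+2}$, which is a Hodge algebra. The universal \emph{linear} lift of $\rho$ is
\[
\phi=\rho+\id_Y\in Y\otimes(\kk\oplus Y^*)\subset\Hom_\kk(B,\End(V)\otimes S),
\]
and it is a morphism of MHS. By the previous paragraph,
\begin{equation}
R_{n+1}=S\big/\big(\text{coefficients of }\phi(1)-1\text{ and of }\phi(bb')-\phi(b)\phi(b'),\ b,b'\in B\big).
\end{equation}
These coefficients span the images of two morphisms of MHS, from $\End(V)^*$ and from $B\otimes B\otimes\End(V)^*$. So $R_{n+1}$ is a Hodge algebra. Moreover
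\[
B\otimes V_{n+1}\longrightarrow V_{n+1},\qquad b\otimes y\longmapsto\phi(b)y,
\]
is a surjective morphism of MHS. It is equivariant when $\pi$ acts on the source through $B$ alone. By Lemma~\ref{lem:orbit}, $V_{n+1}$ is admissible. This completes the induction.

Now let $G$ be arbitrary, and let $(A,\sigma)$ be the pair of order $n$ just constructed for $GL(V)$. For every quotient $A'$ of $A$, the kernel of $G(A')\to G(\kk)$ is $\exp(\fg\otimes\mm_{A'})$. Hence $R_n$ is the quotient of $A$ by the coefficients of the function
\begin{equation}
\pi\longrightarrow(\End(V)/\fg)\otimes A,\qquad\gamma\longmapsto\log\big(\sigma(\gamma)\rho(\gamma)^{-1}\big).
\end{equation}
The logarithm is a polynomial of degree at most $n$ here, and $\fg$ is a sub-MHS, so this is a Hodge function. By Corollary~\ref{cor:coefficients}, $R_n$ is a Hodge algebra. By Lemma~\ref{lem:orbit}, the quotient $V\otimes R_n$ of $V\otimes A$ is admissible.
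\end{proof}

\begin{lemma}
\label{lem:unique}
Give $R_n$ a structure as in Proposition~\ref{prop:universal}. If $c:R_n\to A$ classifies an admissible deformation $\sigma$ over a Hodge algebra $A$, then $c$ is a morphism of MHS.
\end{lemma}

\begin{proof}
The pair $(\rho_n,\sigma)$ is a Hodge function to $\End(V)\otimes(R_n\times A)$. By Corollary~\ref{cor:coefficients}, the subalgebra of $R_n\times A$ generated by its coefficients is a sub-MHS. Since the coefficients of $\rho_n$ generate $R_n$, this subalgebra is the graph of $c$.
\end{proof}

It follows that the structure on $R_n$ is unique and that the maps $R_{n+1}\to R_n$ are morphisms. This defines the canonical MHS on $\Ohat_\rho$. The lemma also shows that it is functorial in $(X,x)$, since variations can be pulled back.

\section{Proof of the main theorem}
\label{sec:main}
The remaining step is algebraic. In the following statement, the complex $K$ itself is given no Hodge structure.

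\begin{proposition}
\label{prop:minors}
Let $A$ be a Hodge algebra and $K$ a bounded-above complex of finitely generated free $A$-modules. Suppose that for every $j$ and every Hodge $A$-module $Q$, the space $H^j(K\otimes_AQ)$ has a MHS, functorial in $Q$. Suppose also that for every MHS $E$, the natural map
\[
H^j(K\otimes_AQ)\otimes E\longrightarrow H^j(K\otimes_A(Q\otimes E))
\]
is a morphism. Then all the ideals $I_s(d^j)$, and hence all the $J^i_k(K)$, are sub-MHS of $A$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the Mumford--Tate group of $A$. It acts on $A$ by algebra automorphisms. Fix $j$, let $r=\rank K^j$, and let $d$ be a matrix of $d^j$. We must show that $\Gamma$ preserves $I_s(d)$.

Let $P$ be the $A$-module with generators $u=(u_1,\dots,u_r)^t$ and relations $du=0$. Then $I_s(d)$ is a Fitting ideal of $P$. By Fitting's lemma \cite[\S~20.2]{Eisenbud}, it contains the $s\times s$ minors of any matrix of relations among any $r$ generators of $P$. We shall find generators that satisfy the relations $g(d)$, for $g\in\Gamma$ near $1$.

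Let $\widetilde{P}=P\otimes\OO(\Gamma)$ be the space of regular maps $f:\Gamma\to P$. Let $a\in A$ and $h\in\Gamma$ act on it by
\begin{equation}
(af)(g)=g(a)\,f(g),\qquad(hf)(g)=f(gh).
\end{equation}
Then $h(af)=h(a)\,(hf)$. Every element of $\widetilde{P}$ lies in a finite-dimensional $\Gamma$-stable subspace, so $\widetilde{P}$ is a filtered union of Hodge $A$-modules. The multiplication $\widetilde{P}\otimes\OO(\Gamma)\to\widetilde{P}$ is $A$-linear and $\Gamma$-equivariant.

Consider $\widetilde{K}=K\otimes_A\widetilde{P}$, a bounded-above complex of finitely generated free $\OO(\Gamma)$-modules. Passing to the limit in the hypotheses, we see that each $H^q(\widetilde{K})$ is a representation of $\mathscr{G}$ on which $\OO(\Gamma)$ acts equivariantly. Since this module is finitely generated, $\mathscr{G}$ acts on it and on $\Gamma$ through a common algebraic quotient. Thus $H^q(\widetilde{K})$ is a coherent sheaf on $\Gamma$, equivariant under a transitive action. It is locally free on a dense open subset, and therefore everywhere.

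A bounded-above complex of projective modules with projective cohomology is split, by descending induction on the degree. So every cocycle in the fiber of $\widetilde{K}$ at $1\in\Gamma$ lifts to a cocycle of $\widetilde{K}$. This fiber is $K\otimes_AP$, and $u\in P^r$ is a cocycle of degree $j$ in it. We obtain a regular map $\tilde u:\Gamma\to P^r$ with
\begin{equation}
\tilde u(1)=u,\qquad g(d)\,\tilde u(g)=0 .
\end{equation}
For $g$ in a Zariski neighborhood of $1$ in $\Gamma(\CC)$, the entries of $\tilde u(g)$ still generate the $A_\CC$-module $P_\CC$. For these $g$, Fitting's lemma gives
\[
g\big(I_s(d)_\CC\big)=I_s(g(d))\subset I_s(d)_\CC .
\]
This is a closed condition on $g$, and $\Gamma$ is connected, so it holds for all $g$. The assertion on $J^i_k(K)$ follows from \eqref{eq:jump}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The MHS on $\Ohat_\rho$ was constructed in \S~\ref{sec:universal}. Let $A=R_n$, and let $K$ be the cellular cochain complex of $V_n\otimes\WW$, where $V_n=V\otimes A$ has monodromy $\rho_n$. The image of $J^i_k(\WW)$ in $A$ is $J^i_k(K)$.

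If $Q$ is a Hodge $A$-module, then $V_n\otimes_AQ$ is the cokernel of a morphism of variations $V_n\otimes A\otimes Q\to V_n\otimes Q$. So it is a variation, functorially in $Q$. We have
\[
H^j(K\otimes_AQ)=H^j\big(X,(V_n\otimes_AQ)\otimes\WW\big).
\]
By (V3), these groups satisfy the hypotheses of Proposition~\ref{prop:minors}.
\end{proof}

\section{Application to DG Lie pairs}
\label{sec:abstract}
We now prove Theorem~\ref{thm:abstract}. The only result needed from the previous sections is Proposition~\ref{prop:minors}.

\subsection{Strict diagrams}
A mixed Hodge complex consists of bounded-below complexes $K_0$ over $\kk$ and $K_1,\dots,K_m$ over $\CC$, with comparison quasi-isomorphisms forming a zig-zag from $K_0\otimes\CC$ to $K_m$. All of these are filtered by $W$, and $K_m$ has a second filtration $F$. The filtrations are finite in each degree.

Call a diagram of this shape \emph{strict} if each $H^j(K_0)$ has a MHS such that the natural maps identify $H^j(W_aK_\alpha)$ with its subspace $W_a$, and $H^j((W_a\cap F^p)K_m)$ with its subspace $W_a\cap F^p$. Replacing $W$ by its décalage makes a mixed Hodge complex strict and preserves multiplicative structures; see \cite{Beilinson} and \cite[\S~4]{CG}. We do this for $L$ and $M$.

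Strict diagrams are stable under shifts, tensor products and direct summands. They are also stable under extensions that are exact on each $W_a$ and $W_a\cap F^p$. Indeed, the connecting maps are morphisms of MHS, and the functors $W_a$ and $W_a\cap F^p$ are exact on MHS.

\subsection{The ring}
The functor $\Def(L,\epsilon)$ is the deformation functor of the DG Lie algebra
\[
C=\{(l,p)\in L\times\fg[t,dt]\mid p(0)=0,\ p(1)=\epsilon(l)\};
\]
see \cite{FM}. This algebra acts on $M$ through $L$, and $H^{\leq0}(C)=0$. It is strict, being an extension of $L$ by $\fg\otimes\{p\in\kk[t,dt]\mid p(0)=p(1)=0\}$.

Let $\mathscr{C}=\Sym(C[1])$ be the Chevalley--Eilenberg coalgebra. We use the standard pro-representability theorem (\cite[\S~9.3]{Hinich}, \cite[Theorem~4.8]{LefRep}), which involves no Hodge theory. It says that $R=H^0(\mathscr{C})^*$, with tangent space $H^1(C)$. A Maurer--Cartan element $\omega\in C^1\otimes\mm_A$ is classified by the map $c_\omega:R\to A$ given by the cocycle $e^\omega\in\mathscr{C}\otimes A$.

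The subcomplexes $\Sym^{\leq q}(C[1])$ are successive extensions of strict diagrams. So $H^0(\mathscr{C})$ is an inductive limit of MHS, compatibly with its coproduct, and the quotients $R_n=R/\mm_R^{n+1}$ are Hodge algebras. This is the construction of \cite{LefRep}, with $C$ in place of the equivalent $L_\infty$ cone. It is functorial, hence invariant under augmented quasi-isomorphisms. The map $c_\omega$ preserves $W$ if $\omega\in W_0$, and preserves $F$ if $\omega\in F^0$.

\subsection{The jump ideals}
Call an element of the $\alpha$-th component of a diagram \emph{filtered} if it lies in $W_0$, and also in $F^0$ when $\alpha=m$.

\begin{lemma}
\label{lem:MC}
For every $n$, the projection $R\to R_n$ classifies a filtered Maurer--Cartan element $\omega_\alpha$ of each $C_\alpha\otimes\mm_{R_n}$. These can be chosen so that for each comparison map $f:C_\alpha\to C_\beta$ we have $\omega_\beta=e^\lambda\cdot f(\omega_\alpha)$, with $\lambda\in W_0(C^0_\beta\otimes\mm_{R_n})$.
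\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Given the data for $n$, let $I$ be the kernel of $R_{n+1}\to R_n$, and lift $\omega_\alpha$ to a filtered element $\omega$. Its curvature is a filtered cocycle of $C_\alpha\otimes I$. This cocycle is exact, because the universal deformation lifts to $R_{n+1}$. By strictness it has a filtered primitive, and subtracting this primitive makes $\omega$ a Maurer--Cartan element.

Now $c_\omega$ differs from the projection by a derivation $R\to I$, which is a filtered class in $H^1(C_\alpha)\otimes I$. Adding a cocycle $\eta\in C^1_\alpha\otimes I$ to $\omega$ adds $\eta$ to $e^\omega$. So after subtracting a filtered cocycle, $c_\omega$ is the projection. This defines the new $\omega_\alpha$.

Finally, lift $\lambda$ within $W_0$. Then $e^\lambda\cdot f(\omega_\alpha)-\omega_\beta$ is a cocycle of $W_0(C_\beta\otimes I)$. It is exact, since both terms have the same classifying map. Write it as $d\mu$ with $\mu\in W_0(C^0_\beta\otimes I)$, and replace $\lambda$ by $\lambda+\mu$.
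\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Let $Q$ be a Hodge $R_n$-module. The complexes $(M_\alpha\otimes Q,d+\omega_\alpha)$, linked by the maps $e^\lambda\circ f$, form a diagram. It is a successive extension of the untwisted diagrams $M\otimes(\mm_R^qQ/\mm_R^{q+1}Q)$, so it is strict. Its cohomology therefore carries MHS, functorial in $Q$ and compatible with tensoring by a MHS.

By definition, the jump ideals in $R_n$ are those of a bounded-above complex $K$ of finitely generated free modules quasi-isomorphic to $(M_0\otimes R_n,d+\omega_0)$. Both complexes are free and bounded above, so they are homotopy equivalent. Thus $K\otimes_{R_n}Q$ computes the cohomology above, and Proposition~\ref{prop:minors} applies.
\end{proof}

\begin{remark}
For the mixed Hodge complexes attached to variations in \cite{LefDef}, this MHS on $R=\Ohat_\rho$ agrees with that of \S~\ref{sec:universal}. To see this, write $R_n'$ for the former and $R_n$ for the latter, and let $M$ be the complex of the variation $\Hom(V_n,V)$.

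Evaluate at $x$ and apply the framing, which is the holonomy of the $\fg[t,dt]$-component of $\omega_\alpha$. By Lemma~\ref{lem:MC} this gives a morphism of diagrams from the twisted complex $M\otimes R_n'$ to $\Hom(V_n,V\otimes R_n')$. On $H^0$ it is the inclusion of the $\pi$-equivariant maps, which therefore form a sub-MHS.

So the linear maps $c:R_n\to R_n'$ for which $\id_V\otimes c$ is equivariant also form a MHS. They are exactly the $R_n$-linear maps, because the coefficients of $\rho_n$ generate $R_n$. Hence $c\mapsto c(1)$ is an isomorphism from this MHS onto $R_n'$. The identity corresponds to the Hodge class $1$, so it is a morphism of MHS.
\end{remark}

\end{document}
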